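# A short proof of the Lie–brick dichotomy for analytic paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischhack proved that, under a pointwise proper analytic action of a Lie group, every analytic path is either part of an orbit of a one-parameter subgroup or a concatenation of translates of one free segment. We give a short, self-contained proof. Call two points of the path equivalent if a group element carries the germ of the curve at one to its germ at the other. If some equivalence class is infinite, one differentiation gives a fundamental vector field tangent to the path. If all classes are finite, an explicit finite set cuts the path into the required pieces.

## 1. The theorem and earlier proofs

Let a Lie group $G$, with Lie algebra $\mathfrak g$, act analytically on a real-analytic manifold $M$ of dimension $d$. The action is *pointwise proper* if a sequence $(g_j)$ in $G$ has a convergent subsequence whenever $(g_jx)$ converges for some $x\in M$.

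A *path* is an analytic embedding $\gamma:[a,b]\to M$ with $a<b$. Its *translates* are the maps $g\gamma:t\mapsto g\gamma(t)$. Two paths *overlap* if their images contain a common arc. Arcs are always nondegenerate.

- $\gamma$ is a **Lie path** if $\gamma(\tau(r))=\exp(rX)\gamma(a)$ for some $X\in\mathfrak g$ and some increasing analytic diffeomorphism $\tau:[0,T]\to[a,b]$.
- A path $e$ is a **free segment** if every translate of $e$ that overlaps $e$ equals $e$ up to parametrization.
- $\gamma$ is a **brick path** if it is a finite concatenation of translates of one free segment, each taken up to parametrization and orientation. The first translate may be cut off at $\gamma(a)$, and the last at $\gamma(b)$.

Let $N(\gamma)$ be the number of distinct maps $g\gamma$ that overlap $\gamma$.

**Theorem** (Fleischhack [F, Theorems 1.2 and 3.1, and §3.2]). *Suppose that the action is pointwise proper. Then every path $\gamma$ is a Lie path or a brick path, and not both. It is a Lie path if and only if $N(\gamma)=\infty$.*

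*In the brick case, the free segment can be chosen to be a subpath of $\gamma$. The translating elements can be chosen to be consecutive terms of one of the sequences*
$$1,\ g,\ g^2,\ \dots\qquad\text{or}\qquad g^{-1}h,\ 1,\ h,\ g,\ gh,\ g^2,\ g^2h,\ \dots$$
*for suitable $g,h\in G$.*

### Earlier proofs

Hanusch [H1, Proposition 5.23] proved the dichotomy when all stabilizers are normal and the action is proper, or transitive and pointwise proper.

Fleischhack removed these restrictions. His proof rests on a classification of abstract sets of partial homeomorphisms of an interval [F, §§4–11]. It develops a partial multiplication, an order, a topology, roots and real powers for these maps. The infinite case is then reduced to a free transitive action of an abelian Lie group.

The simplest earlier proof I know is Hanusch's later one [H2]. It covers arbitrary analytic curves and the larger class of *regular*, separately analytic actions; see also [H3]. For a curve with no free subcurve, he first proves a self-similarity property. From this he derives an approximation property, and from that he deduces that the curve is exponential. For the remaining curves, he studies maximal free intervals and the decompositions they generate.

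### What is new

The contribution is the proof, which simplifies both halves of the argument.

1. **The Lie case is a first-order computation.** One infinite class of points gives local symmetries tending to $1\in G$. We insert them into a local equation of the curve and differentiate. This needs no roots or powers, no self-similarity argument, and no control of the size or orientation of the overlaps.
2. **In the brick case the cut points are specified in advance.** That the pieces are free, and are translates of each other, is seen by following a monotone graph across a rectangle. Maximal free intervals are not needed.

The proof occupies §§2–5. It uses only the identity theorem, the inverse function theorem and elementary facts about ordinary differential equations. Section 6 shows that a short extra argument also covers regular analytic actions, so the saving does not come from the stronger hypothesis of pointwise properness. I do not reprove Fleischhack's abstract classification, which becomes unnecessary here, or Hanusch's results on more general curves.

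Several ingredients are known, and all of these are proved below. Versions of (NC) and Lemma 1 appear in [F, 2.7, 2.12, 2.16, 6.7] and go back in part to [H1]. Fixed points of reflections bound the free intervals in [F, §9]. Our matches form a symmetry groupoid in the sense of Olver [O]. Taking a limiting direction of group elements near $1$ is the device in the von Neumann–Cartan proof of the closed subgroup theorem. Hanusch's approximation lemma plays the corresponding role in [H2].

## 2. Matches and chords

Put $I=[a,b]$ and $Q=I\times I$. Extend $\gamma$ to an analytic embedding of an open interval $\tilde I\supset I$, and let $C=\gamma(\tilde I)$. Near each of its points, $C$ is the zero set of an analytic submersion $F$ with values in $\mathbb R^{d-1}$. We use three facts.

**(A1)** Two analytic maps $\tilde I\to M$ that agree at infinitely many points of a compact subinterval are equal. This is the identity theorem.

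**(A2)** Suppose that $g\gamma(u)\in C$ for $u=u_0$ and for a sequence of points $u\ne u_0$ tending to $u_0$. Then $g\gamma(u)\in C$ for all $u$ near $u_0$. This is the identity theorem for $F\circ g\gamma$.

**(NC)** No sequence $(g_j)$ contracts an arc to a point: we cannot have $g_jy\to x$ for a fixed $x$ and all $y$ in an arc. Otherwise pointwise properness would give a subsequence converging to some $g\in G$, and $g$ would map the whole arc to $x$.

For $g\in G$, let $\Omega_g$ be the interior of $\{u\in\tilde I: g\gamma(u)\in C\}$, and put
$$\rho_g=\gamma^{-1}\circ g\gamma:\ \Omega_g\to\tilde I .$$
This function is analytic, has nowhere vanishing derivative, and depends only on the map $g\gamma$.

For $s,t\in I$, write $s\xrightarrow{g}t$ if $s\in\Omega_g$ and $\rho_g(s)=t$. We call this a **match**, and call it *positive* or *negative* according to the sign of $\rho_g'(s)$. It means that $g$ carries a neighbourhood of $\gamma(s)$ in $C$ onto a neighbourhood of $\gamma(t)$ in $C$.

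Matches can be inverted and composed, and their signs multiply. They therefore define an equivalence relation on $I$, whose equivalence classes we call **classes**. A point $m\in I$ is a **mirror point** if there is a negative match $m\xrightarrow{g}m$.

A **chord** of $g$ is the graph of $\rho_g$ over a component of $\Omega_g$, provided that this graph meets $Q$. A chord is strictly increasing or strictly decreasing, and each of its points in $Q$ is a match.

**Lemma 1.**

(a) *Followed in either direction from a point of $Q$, a chord leaves $Q$.*

(b) *If $t\xrightarrow{g}t$ is positive, then $g\gamma=\gamma$.*

(c) *If $s\xrightarrow{g}t$ is negative, then the closed interval between $s$ and $t$ contains a mirror point.*

*Proof.* (a) Otherwise, by monotonicity, the chord tends to a point $(u_0,v_0)\in Q$, where $u_0$ is an endpoint of a component of $\Omega_g$. By continuity, $g\gamma(u_0)=\gamma(v_0)\in C$. Then (A2) gives $u_0\in\Omega_g$, which is impossible for such an endpoint.

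(b) Suppose that $g\gamma\ne\gamma$. By (A1), $t$ is an isolated fixed point of $\rho_g$. Replacing $g$ by $g^{-1}$ if necessary, we have $t<\rho_g(u)<u$ on some interval $(t,t+\varepsilon)$. The iterates of each such $u$ decrease to $t$. Hence $g^j\gamma(u)\to\gamma(t)$, contrary to (NC).

(c) The case $s=t$ is trivial. After inverting the match if necessary, assume $s<t$. The decreasing chord enters the square $[s,t]^2$ at its upper left corner. By (a) it reaches the right or the bottom side, so it meets the diagonal. ∎

## 3. An infinite class gives a Lie path

For $X\in\mathfrak g$, let $X_M(x)=\frac{d}{dr}\big|_{r=0}\exp(rX)x$. This is an analytic vector field on $M$, and it depends linearly on $X$.

**Lemma 2.** *Suppose that $X_M$ is tangent to $\gamma$ along some arc and does not vanish identically on $\gamma$. Then $\gamma$ is a Lie path.*

*Proof.* The analytic expression $X_M(\gamma(u))\wedge\gamma'(u)$ vanishes on an interval, hence on all of $\tilde I$. So $X_M\circ\gamma=f\gamma'$ for an analytic function $f\not\equiv0$. If $\tau'=f(\tau)$, then $\gamma\circ\tau$ is an integral curve of $X_M$, and therefore
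$$\gamma(\tau(r))=\exp(rX)\,\gamma(\tau(0)).\tag{1}$$

Suppose that $f(t)=0$ for some $t$. This zero is isolated. After replacing $X$ by $-X$ if necessary, $f<0$ on some interval $(t,t+\varepsilon)$. Every solution starting in this interval exists for all $r\ge0$ and tends to $t$. By (1), the elements $\exp(jX)$ contract an arc to $\gamma(t)$, contrary to (NC).

So $f$ has no zero, and we may assume $f>0$. The solution with $\tau(0)=a$ reaches $b$ at a finite time $T$. It is an increasing analytic diffeomorphism $[0,T]\to I$, and (1) shows that $\gamma$ is a Lie path. ∎

**Proposition 3.** *If some class is infinite, then $\gamma$ is a Lie path.*

*Proof.* Choose a point $c$ in that class, distinct points $s_j$ of the class converging to some $s\in I$, and matches $c\xrightarrow{g_j}s_j$. Since $g_j\gamma(c)=\gamma(s_j)$ converges, we may pass to a subsequence for which $(g_j)$ converges.

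Put $h_j=g_{j+1}g_j^{-1}$. Then
$$h_j\to1,\qquad s_j\xrightarrow{h_j}s_{j+1},\qquad h_j\gamma\ne\gamma .$$

Let $\mathfrak k=\{Z\in\mathfrak g: Z_M\circ\gamma=0\}$. Note that $\exp(Z)\gamma=\gamma$ for $Z\in\mathfrak k$. Choose a linear complement $\mathfrak m$ of $\mathfrak k$ and a norm on $\mathfrak m$. By the inverse function theorem, for large $j$ we can write
$$h_j=\exp(Y_j)\exp(Z_j),\qquad Y_j\in\mathfrak m,\quad Z_j\in\mathfrak k,\quad Y_j\to0 .$$
Then $h_j\gamma=\exp(Y_j)\gamma$, so $Y_j\ne0$. Along a subsequence, $Y_j/|Y_j|$ converges to a unit vector $X\in\mathfrak m$.

Choose a neighbourhood $U$ of $\gamma(s)$ and an analytic submersion $F:U\to\mathbb R^{d-1}$ with $F^{-1}(0)=C\cap U$. Choose an open interval $J\ni s$ and a neighbourhood $V$ of $1$ in $G$ with $V\gamma(J)\subset U$. For large $j$, the analytic function $F\circ h_j\gamma$ is defined on $J$. It vanishes near $s_j$, so it vanishes on all of $J$.

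Fix $u\in J$. The smooth function
$$Y\longmapsto F(\exp(Y)\gamma(u)),$$
defined near $0\in\mathfrak m$, vanishes at $0$ and at $Y_j$ for all large $j$. Its derivative at $0$ in the limiting direction $X$ is therefore zero:
$$dF\big(X_M(\gamma(u))\big)=0 .$$
Thus $X_M$ is tangent to $\gamma$ along $J$. Since $X\notin\mathfrak k$, Lemma 2 applies. ∎

## 4. Finite classes give a brick path

**Proposition 4.** *If all classes are finite, then $N(\gamma)<\infty$ and $\gamma$ is a brick path of the form stated in the Theorem.*

*Proof.* **Step 1: there are finitely many chords.** By Lemma 1(a), every chord meets the boundary of $Q$. At such a point, both coordinates lie in the class of $a$ or both lie in the class of $b$. So only finitely many boundary points occur.

If two matches $s\xrightarrow{g}t$ and $s\xrightarrow{h}t$ have the same sign, then Lemma 1(b), applied to $h^{-1}g$, gives $g\gamma=h\gamma$. Hence at most two chords pass through each point of $Q$, and there are finitely many chords in all.

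If $g\gamma$ overlaps $\gamma$, then $g$ has a chord, and this chord determines $g\gamma$ by (A1). So $N(\gamma)<\infty$. A decreasing chord meets the diagonal at most once, so there are also only finitely many mirror points.

**Step 2: the cut points.** Define
$$D=\begin{cases}\text{the set of mirror points},&\text{if there is a mirror point},\\ \text{the class of }a,&\text{otherwise.}\end{cases}$$
This set is finite and nonempty. It is a union of classes, because a negative match $m\xrightarrow{w}m$ and a match $m\xrightarrow{g}t$ give a negative match $t\xrightarrow{gwg^{-1}}t$.

Write $D\cup\{a,b\}=\{t_0<\dots<t_n\}$, and call the intervals $A_i=[t_{i-1},t_i]$ *pieces*. Every piece has at least one endpoint in $D$ and no interior point in $D$. Call a piece *full* if both its endpoints are in $D$. Only $A_1$ and $A_n$ can fail to be full.

**Step 3: $\gamma|_A$ is a free segment for every piece $A$.** Suppose that $g\gamma(A)$ and $\gamma(A)$ share an arc. Then $s\xrightarrow{g}t$ for some interior points $s,t$ of $A$. The interior of $A$ contains no mirror point, so this match is positive by Lemma 1(c).

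Let $p\in D$ be an endpoint of $A$. Follow the increasing chord from $(s,t)$ in the direction in which both coordinates move towards $p$. By Lemma 1(a), we can continue until one coordinate first equals $p$.

The other coordinate is then in the class of $p$, hence in $D$. It lies in $A$ and is not the opposite endpoint, so it also equals $p$. Thus $p\xrightarrow{g}p$ is positive, and $g\gamma=\gamma$ by Lemma 1(b).

**Step 4: comparing two pieces.** Let $s,t\in D$ be endpoints of pieces $A,B$ respectively. Suppose that a chord of $g$ enters the rectangle $A\times B$ at the corner $(s,t)$. Then:

> $(*)$ Starting from $\gamma(t)$, one of the arcs $g\gamma(A)$ and $\gamma(B)$ is an initial part of the other. If $A$ is full, then $g\gamma(A)\supseteq\gamma(B)$. If $B$ is full, then $g\gamma(A)\subseteq\gamma(B)$. If both are full, then $g$ matches their other endpoints.

Indeed, by Lemma 1(a) the chord runs through the rectangle until it reaches one of the two sides not containing $(s,t)$. This gives the first assertion. Suppose that $A$ is full and the first coordinate reaches the other endpoint of $A$. Then the second coordinate lies in $(D\cap B)\setminus\{t\}$, so it is the other endpoint of $B$. The same holds with $A$ and $B$ exchanged, and the remaining assertions follow.

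**Step 5: assembling the path.** If $n=1$, then $\gamma$ itself is free. Assume $n\ge2$.

*Case 1: there is no mirror point.* All matches are positive by Lemma 1(c), and $A_1,\dots,A_{n-1}$ are full. Put $e=\gamma|_{A_1}$ and choose a match $t_0\xrightarrow{g}t_1$.

Suppose inductively that $t_0\xrightarrow{g^i}t_i$, where $1\le i<n$. By $(*)$, $\gamma(A_{i+1})$ is an initial part of $g^i\gamma(A_1)$. If $i+1<n$, the two arcs are equal and $t_1\xrightarrow{g^i}t_{i+1}$, which gives $t_0\xrightarrow{g^{i+1}}t_{i+1}$. Hence $\gamma$ is the concatenation of $e,ge,\dots,g^{n-1}e$, with the last translate possibly cut off.

*Case 2: there is a mirror point.* For $0<i<n$, choose a negative match $t_i\xrightarrow{w_i}t_i$. Its chord enters $A_i\times A_{i+1}$ at $(t_i,t_i)$, so $(*)$ compares $w_i\gamma(A_i)$ with $\gamma(A_{i+1})$.

If $n=2$, let $e$ be the restriction of $\gamma$ to a piece that gives the longer of these two arcs. The translating elements are $1,w_1$ or $w_1^{-1},1$, and both lists have the stated form.

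If $n\ge3$, put $e=\gamma|_{A_2}$. The pieces $A_2,\dots,A_{n-1}$ are full. By $(*)$, $\gamma$ is the concatenation, with alternating orientations, of
$$w_1^{-1}e,\quad e,\quad w_2e,\quad w_3w_2e,\quad\dots,\quad w_{n-1}\cdots w_2e,$$
with the first translate possibly cut off at $\gamma(a)$ and the last at $\gamma(b)$.

For $2\le i\le n-2$, statement $(*)$ also gives $t_{i-1}\xrightarrow{w_i}t_{i+1}$. We may therefore choose successively $w_{i+1}=w_iw_{i-1}w_i^{-1}$. Then every product $w_{i+1}w_i$ equals $g:=w_2w_1$. With $h:=w_2$, the translating elements are $g^{-1}h,1,h,g,gh,g^2,\dots$ ∎

## 5. End of the proof

Let $\gamma$ be a Lie path, with $X,\tau,T$ as in the definition. For $0<r<T$, the translate $\exp(rX)\gamma$ overlaps $\gamma$ and starts at the interior point $\gamma(\tau(r))$. These translates are pairwise distinct, and none is a reparametrization of $\gamma$. So every Lie path has $N(\gamma)=\infty$, and no Lie path is a free segment.

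If a path $\delta$ overlaps this Lie path, then $X_M$ is nonzero and tangent to $\delta$ along the common arc. By Lemma 2, $\delta$ is a Lie path, so it is not free. A brick path does overlap a free segment, because translates of free segments are free. Hence no Lie path is a brick path.

Now let $\gamma$ be any path. If some class is infinite, then $\gamma$ is a Lie path by Proposition 3, and $N(\gamma)=\infty$. Otherwise, by Proposition 4, $\gamma$ is a brick path of the stated form and $N(\gamma)<\infty$. This proves the Theorem. ∎

## 6. Complements

### Regular actions

Hanusch [H2] calls an action *regular* if it has the following two properties.

- It is *sated*: there are no mutually distinct $x,y,z\in M$ and sequence $(g_j)$ with $g_jy\to x$ and $g_jz\to x$.
- It is *stable*: if $g_jx\to x$ and $g_jx\ne x$ for all $j$, then $(k_jg_jk_j')$ has a convergent subsequence for some elements $k_j,k_j'$ that fix the orbit $Gx$ pointwise.

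The Theorem also holds for regular analytic actions. Satedness implies (NC). Apart from (NC), we used pointwise properness only in the first paragraph of the proof of Proposition 3. That paragraph can be replaced by the following argument.

An infinite class contains a strictly monotone sequence $u_j\to u$. Reversing $\gamma$ if necessary, assume that it increases. Choose matches from one fixed point to each $u_j$, and pass to a subsequence on which they have the same sign. With $c=u_1$, composition gives positive matches $c\xrightarrow{l_j}u_j$.

Fix $v\in(c,b]$. A chord of $l_j$ enters $[c,v]\times[u_j,u_{j+1}]$ at the lower left corner. If it reached the right side for every $j$, then $(l_j)$ would contract $\gamma([c,v])$ to $\gamma(u)$, contrary to (NC). So for some $j$ it reaches the top side, and the class meets $(c,v]$.

Since $v$ was arbitrary, there are matches $c\xrightarrow{g_j}s_j$ with $s_j$ strictly decreasing to $c$. Apply stability at $x=\gamma(c)$. The elements $k_j,k_j'$ fix all the points $\gamma(s_i)$, so they fix $\gamma$ by (A1). We may therefore replace $g_j$ by $k_jg_jk_j'$ and pass to a convergent subsequence, as required.

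### Agreement with the definitions in [F]

1. The set $\mathbf P_\gamma$ in [F] consists of the maps $\gamma^{-1}\circ g\gamma$, restricted to the intervals of overlap, for those $g$ for which there is an overlap. By (A1), such a map and the translate $g\gamma$ determine each other. Hence $|\mathbf P_\gamma|=N(\gamma)$.

2. As in the abstract of [F], free segments are paths, so they have compact domain. The two types would not exclude each other without this convention, since the whole real line is free under translations.

3. The abstract of [F] defines freeness using infinite intersections in place of overlaps. This is equivalent. Suppose that $g\gamma(s)=\gamma(t)$ for infinitely many $(s,t)\in Q$. By (A2), an accumulation point of these pairs is a match, and the nearby pairs lie on its chord. By monotonicity, the chord stays in $Q$ between two of them, which gives a common arc.

4. Definition 1.8 of [F] describes a brick path as a restriction of an analytic curve made of uncut translates, understood up to parametrization. In our decomposition the two end translates share arcs with $\gamma$, so the uncut concatenation is an immersed analytic arc extending $\gamma$. It is parametrized analytically by arc length in any analytic Riemannian metric. Such a metric exists because every second countable real-analytic manifold embeds analytically in a Euclidean space [G].
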